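\documentclass[11pt]{article}
\usepackage{amsmath, amsthm, amssymb, mathptmx}

\theoremstyle{plain}
\newtheorem{Theorem}{\sc Theorem}[section]
\newtheorem{Corollary}[Theorem]{\sc Corollary}
\newtheorem{Proposition}[Theorem]{\sc Proposition}
\newtheorem{Lemma}[Theorem]{\sc Lemma}
\newtheorem{Conjecture}[Theorem]{\sc Conjecture}

\newcommand{\CC}{{\mathbb C}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\QQ}{{\mathbb Q}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\cA}{{\mathcal A}}
\newcommand{\cC}{{\mathcal C}}
\newcommand{\cM}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\fsl}{{\mathfrak{sl}}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{Projective curvature and rigid local systems of rank $3$}
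\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Langer and Simpson showed that rigid integral irreducible $\SL(3,\CC)$-local systems on a smooth complex projective variety are of geometric origin. We give a short proof. Its main step is that a variation of Hodge structure of type $(1,1,1)$ with Zariski dense monodromy comes from a curve, the map to the curve being given by the projective curvature of the period map.
\end{abstract}

\section{Introduction}

A local system $V$ on a smooth complex variety $X$ is \emph{of geometric origin} if, over some dense Zariski open $U\subset X$, it is a direct summand of $R^if_*\CC_Z$ for a smooth projective morphism $f:Z\to U$. Such a local system is integral, and all its Galois conjugates underlie complex variations of Hodge structure (VHS). Simpson proved that rigid local systems have the second of these properties, and he proposed the following \cite{Si}:

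\begin{Conjecture}
Rigid irreducible local systems on smooth projective varieties are of geometric origin.
\end{Conjecture}

The analogous statement for the punctured projective line is a theorem of Katz \cite{Ka}, and the rank $2$ case is due to Corlette and Simpson \cite{CS}. In rank $3$, Langer and Simpson obtained the following result \cite[Theorem 1.3]{LS}, for which we give a simpler proof.

\begin{Theorem}\label{main1}
Let $X$ be a smooth complex projective variety. If $\rho:\pi_1(X,x)\to\SL(3,\CC)$ is irreducible, rigid and integral, then it is of geometric origin.
\end{Theorem}

Integrality is automatic for cohomologically rigid $\rho$, by Esnault and Groechenig \cite{EG}. Recently Meng and Wu \cite{MW} proved a version of the theorem for privileged local systems. Their proof uses both Theorem \ref{main1} and the structure theorem of \cite{LS} discussed below.

\medskip

Our first reduction is the one used in \cite{LS}. An irreducible VHS of rank $3$ either can be placed in weight one, or has Hodge numbers $(1,1,1)$. If all Galois conjugates of $\rho$ are of the first kind, then $\rho$ comes from a family of abelian varieties. The difficulty therefore lies in the next statement (cf.\ \cite[Theorems 1.6 and 5.1]{LS}), which we also reprove.

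\begin{Theorem}\label{main2}
Let $X$ be a smooth complex projective variety, and suppose that an irreducible representation $\rho:\pi_1(X,x)\to\SL(3,\CC)$ underlies a VHS of type $(1,1,1)$.
\begin{enumerate}
\item If the image of $\rho$ is Zariski dense, then $\rho$ projectively factors through an orbicurve.
\item Otherwise, on a finite \'etale cover of $X$, it becomes the symmetric square of an irreducible representation into $\SL(2,\CC)$.
\end{enumerate}
\end{Theorem}

Langer and Simpson find the curve by birational geometry. They study the Hodge line bundles using Bogomolov's lemma and Zariski decomposition, and obtain a twisted $1$-form on a ramified cover. This form is analysed with cohomology jump loci, a Lefschetz theorem for leaves, semistable reduction and Fujita's decomposition. A separate factorization theorem brings the result back to $X$.

We replace these steps by a formula. By Griffiths transversality, the period map from the universal cover of $X$ to $\PP^2$ has rank one, so locally it traces out a plane curve. A plane curve other than a line or a conic has a \emph{projective curvature} $\kappa$. This is a rational expression in finitely many derivatives, and it is invariant under $\SL(3,\CC)$ and under reparametrization. Hence $\kappa$ descends to a rational function on $X$. Conics and curves of constant curvature are orbits of one-parameter groups, and Zariski density excludes these. So $\kappa$ is non-constant, and its Stein factorization is the required map to a curve.

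Projective curvature goes back to Halphen and Wilczynski \cite{Ha, Wi} (see also \cite[Chapter 1]{OT}); our contribution is its use in this problem. Arguments of a similar kind are familiar for transversely projective foliations, where a second projective structure produces a closed rational $1$-form on a cover of degree at most two (see \cite[Section 3]{LPRT}).

Section \ref{sec-prelim} states the three theorems that we quote, all of which are also used in \cite{LS}, and treats the weight one case. Section \ref{sec-curv} contains the local computation. Theorem \ref{main2} is proved in Section \ref{sec-111} and Theorem \ref{main1} in Section \ref{sec-cor}. We use no result of \cite{LS} or \cite{CS}.

\subsection{Notation}

We write $\Gamma=\pi_1(X,x)$ and identify representations with local systems. For $\sigma\in\Aut(\CC)$, the \emph{Galois conjugate} $V^\sigma$ is obtained by applying $\sigma$ to the monodromy matrices of $V$. A representation is \emph{integral} if its traces are algebraic integers.

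An irreducible $\rho:\Gamma\to\SL(3,\CC)$ is \emph{rigid} if it gives an isolated point of the character variety. Equivalently, its conjugacy class, which has dimension $8$, is Zariski open in $\Hom(\Gamma,\SL(3,\CC))$. This variety is defined over $\QQ$, so Galois conjugation preserves rigidity.

All VHS are polarizable, and complex unless stated otherwise. A VHS is \emph{of weight one} if, after a shift of indices, only the types $(1,0)$ and $(0,1)$ may occur. It is \emph{of type $(1,1,1)$} if, after a shift, its Hodge filtration is a flag $F^2\subset F^1\subset F^0$ of ranks $1,2,3$. If $F^{p+1}=F^p$, then this bundle is flat by Griffiths transversality. Hence an irreducible VHS of rank at most $3$ is of weight one or of type $(1,1,1)$.

\section{Preliminaries}\label{sec-prelim}

\subsection{Nonabelian Hodge theory}

For the following see \cite[Section 1 and Corollary 4.2]{Si}, and \cite[Theorem 7.18]{Si2} for the continuity.

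\begin{Theorem}[Corlette, Simpson]\label{nah}
On a smooth projective variety, semisimple local systems correspond to polystable Higgs bundles with vanishing rational Chern classes, compatibly with direct sums, tensor operations and pullback. Let $W_\lambda$ be obtained from $W$ by multiplying the Higgs field by $\lambda\in\CC^*$. The traces of $W_\lambda$ are continuous in $\lambda$, and $W$ underlies a VHS if and only if $W_\lambda\simeq W$ for all $\lambda$. In that case the Higgs bundle is $\bigoplus F^p/F^{p+1}$, with the nilpotent Higgs field induced by the connection.
\end{Theorem}

In particular, a rigid irreducible representation underlies a VHS \cite[Lemma 4.5]{Si}.

\subsection{Local systems of geometric origin}\label{subsec-geo}

Geometric origin is preserved by dominant pullback. It is also preserved by Galois conjugation, since $R^if_*\CC_Z$ is defined over $\QQ$. Finally, it can be checked on a finite \'etale cover $\pi:Y\to U$ of a dense open subset. Indeed, after shrinking $U$, a family $f:Z\to Y$ for $\pi^*V$ is defined over all of $Y$. Then $V|_U$ is a summand of $\pi_*\pi^*V$, and so of $R^i(\pi f)_*\CC_Z$.

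We need two sources of such local systems.

\begin{Theorem}[{\cite[4.4.3]{De}}]\label{abelian}
A torsion-free polarizable $\ZZ$-VHS with types $(1,0)$ and $(0,1)$ on a smooth variety $Y$ is isomorphic to $R^1a_*\ZZ$ for a projective abelian scheme $a:\cA\to Y$.
\end{Theorem}

\begin{Theorem}[{\cite[Theorem 8.4.1]{Ka}}]\label{katz}
Let $L$ be an irreducible local system of rank $n$ on $\PP^1-\{c_1,\dots,c_k\}$, whose local monodromies are quasi-unipotent with conjugacy classes $\cC_1,\dots,\cC_k$. If $\sum\dim\cC_i\le 2n^2-2$, then $L$ is of geometric origin.
\end{Theorem}

The inequality is Katz's hypothesis of cohomological rigidity. Indeed, if $j$ is the inclusion into $\PP^1$, the Euler characteristic formula gives $h^1(\PP^1,j_*\mathrm{End}\,L)=\sum\dim\cC_i-(2n^2-2)$.

The next lemma is known (see \cite[Theorem 5]{Si} and \cite[Section 7]{LS}), and the lattice in its proof is that of Bass \cite{Ba}. For the polarization we use a standard square root argument in place of CM fields.

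\begin{Lemma}\label{weightone}
Let $W$ be an irreducible integral local system on a smooth projective variety $Y$. If every $W^\sigma$ underlies a VHS of weight one, then $W$ is a direct summand of $R^1a_*\CC$ for a projective abelian scheme $a:\cA\to Y$.
\end{Lemma}

\begin{proof}
The conjugacy class of the monodromy representation is cut out by trace equations with algebraic coefficients. So we may assume that the monodromy lies in $\GL(n,K)$ for a number field $K$. Let $\Lambda\subset M_n(K)$ be its $\cO_K$-span. By Burnside's theorem $\Lambda$ contains a basis of $M_n(K)$. By integrality, $\Lambda$ lies in the $\cO_K$-span of the dual basis for the trace form. Thus $\Lambda$ is a lattice, on which $\pi_1(Y)$ acts by left multiplication, and
$$E:=\Lambda\otimes_\ZZ\CC=\bigoplus_{\sigma:K\to\CC}(W^\sigma)^{\oplus n}.$$
By assumption $E$ carries a VHS $E^{1,0}\oplus E^{0,1}$. The summands are orthogonal for a flat hermitian form $h$ (linear in the first variable), which is positive on $E^{1,0}$ and negative on $E^{0,1}$.

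Put $H=\Lambda\oplus i\Lambda\subset E$. Then $H_\RR$ is the real local system underlying $E$, and $H_\CC=E\oplus\overline E$ is a real VHS with $H^{1,0}=E^{1,0}\oplus\overline{E^{0,1}}$. Its Weil operator $J$ acts on $H_\RR$ as $i$ on $E^{1,0}$ and as $-i$ on $E^{0,1}$. The flat alternating form $\psi=-\mathrm{Im}\,h$ is $J$-invariant and satisfies $\psi(e,Je)>0$ for $e\ne0$, so it is a real polarization.

The space of flat alternating forms on $H_\RR$ is defined over $\QQ$, so it contains rational forms $\psi_1$ arbitrarily close to $\psi$. Write $\psi_1(e,e')=\psi(Te,e')$. Then $T$ is flat, self-adjoint for $\psi$, and close to the identity. The binomial series gives a flat, real, self-adjoint square root $B$ of $T$, and $\psi_1(e,e')=\psi(Be,Be')$. The subbundles $B^{-1}H^{p,q}$ therefore make $H$ a $\ZZ$-VHS polarized by $\psi_1$. Now apply Theorem \ref{abelian}.
\end{proof}

\subsection{Fibrations over curves}\label{subsec-fib}

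Let $X$ be smooth and projective, and let $f:X\to C$ be a \emph{fibration}, that is, a surjection with connected fibers onto a smooth projective curve. Choose a non-empty set $\{c_1,\dots,c_k\}\subset C$ containing the critical values. Let $C^\circ$ be its complement and $U=f^{-1}(C^\circ)$. We take $x\in U$ and $c=f(x)$. By Ehresmann's theorem $U\to C^\circ$ is a fiber bundle, so we have an exact sequence
\begin{equation}\label{homotopy}
\pi_1(X_c)\to\pi_1(U)\stackrel{f_*}{\to}\pi_1(C^\circ)\to1.
\end{equation}
Write $f^*c_i=\sum_j m_{ij}D_{ij}$ with $D_{ij}$ prime, and let $\gamma_i$ and $\delta_{ij}$ be small loops around $c_i$ and $D_{ij}$. Then $\Gamma$ is the quotient of $\pi_1(U)$ by the relations $\delta_{ij}=1$, and $f_*\delta_{ij}$ is conjugate to $\gamma_i^{m_{ij}}$.

The \emph{orbicurve} of $f$ is $C$ with multiplicity $m_i=\gcd_j m_{ij}$ at $c_i$. Its fundamental group $\pi_1^{\rm orb}(C)$ is the quotient of $\pi_1(C^\circ)$ by the relations $\gamma_i^{m_i}=1$, so $f_*$ induces a map $\Gamma\to\pi_1^{\rm orb}(C)$. We say that $\rho$ \emph{projectively factors through an orbicurve} if, for some $f$, the induced homomorphism $\Gamma\to\PGL(3,\CC)$ factors through this map.

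\section{Projective curvature of plane curves}\label{sec-curv}

The material of this section is classical, but we include the proofs.

Consider a holomorphic germ of a curve in $\PP^2$ with parameter $t$. Assume that it is \emph{non-degenerate}, meaning that a lift $v(t)\in\CC^3$ has $\det(v,v',v'')\neq0$. Rescaling $v$ by a function multiplies this determinant by the cube of the function. So there is a lift $y$ with $\det(y,y',y'')=1$, unique up to a cube root of unity. Differentiating gives $\det(y,y',y''')=0$, whence
\begin{equation}\label{ode}
y'''+py'+qy=0
\end{equation}
for unique functions $p$ and $q$. They do not change when the curve is moved by $\SL(3,\CC)$. Set $r=q-\frac12p'$ and, where $r\ne0$,
\begin{equation}\label{kappa}
\kappa=\frac{(p-2\beta'+\beta^2)^3}{r^2},\qquad\text{with }\beta=\frac{r'}{3r}.
\end{equation}
(Up to a constant, $\kappa$ is the cube of the classical curvature. Cubing makes it single-valued.)

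\begin{Lemma}\label{curvature}
\begin{enumerate}
\item The condition $r\neq0$ and the function $\kappa$ are independent of the parameter.
\item Suppose that $r$ vanishes identically, or that $r\neq0$ and $\kappa$ is constant. Then there is a non-zero $A\in\fsl(3,\CC)$ such that $Av\in\langle v,v'\rangle$ along the curve.
\end{enumerate}
\end{Lemma}

\begin{proof}
Let $s$ be another parameter and denote $d/ds$ by a dot. Put $a=ds/dt$, $b=a'/a$ and $S=2b'-b^2$. For $z=ay$ we compute
$$\dot z=y'+by,\qquad \ddot z=a^{-1}(y''+by'+b'y),\qquad \dddot z=a^{-2}\bigl(y'''+Sy'+\tfrac12S'y\bigr).$$
Thus $\det(z,\dot z,\ddot z)=1$, and $z$ is a normalized lift for $s$. Comparing its equation $\dddot z+P\dot z+Qz=0$ with (\ref{ode}) gives $p=S+a^2P$ and $q=\frac12S'+a^2bP+a^3Q$. Since $p'=S'+2a^2bP+a^3\dot P$, we obtain
\begin{equation}\label{change}
p=S+a^2P,\qquad r=a^3R,\qquad\text{where }R=Q-\tfrac12\dot P.
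\end{equation}
In particular, the condition $r\ne0$ is intrinsic. When it holds, choose $s$ with $a^3=r$, that is, with $R=1$. Then $b=\beta$, and (\ref{change}) gives $\kappa=P^3$. For a change between two parameters that both have $R=1$, formula (\ref{change}) gives $a^3=1$ and hence $S=0$, so $P^3$ is unchanged. This proves (1).

For (2), we first find a parameter for which $P$ and $Q$ are constant. If $r\neq0$ and $\kappa$ is constant, the parameter just chosen has $P$ constant and $Q=1$. If $r$ vanishes identically, solve $2b'-b^2=p$ for $b$, and then $a'=ab$ and $s'=a$ with $a\neq0$. By (\ref{change}) this gives $P=Q=0$.

The coordinates of $z$ now form a basis of solutions of an equation with constant coefficients. Their derivatives are again solutions, so $\dot z=Az$ for a constant matrix $A\ne0$. Its trace is zero because $\det(z,\dot z,\ddot z)$ is constant.
\end{proof}

\section{Period maps of type $(1,1,1)$}\label{sec-111}

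In this section $X$ and $\rho$ are as in Theorem \ref{main2}. On the universal cover $\widetilde X$, the Hodge filtration is a holomorphic family of flags $F^2_\xi\subset F^1_\xi\subset\CC^3$. The line $F^2$ defines a holomorphic map
$$\phi:\widetilde X\to\PP^2,\qquad \phi(\gamma\xi)=\rho(\gamma)\phi(\xi).$$
By Griffiths transversality $d\phi$ takes values in $\Hom(F^2,F^1/F^2)$, so it has rank at most one. By irreducibility, the image of $\phi$ lies in no line.

\begin{Proposition}\label{fibration}
If $\rho$ has Zariski dense image, there is a fibration $f:X\to C$ such that $\phi$ is locally constant on the preimage in $\widetilde X$ of every smooth fiber.
\end{Proposition}

\begin{proof}
\emph{Step 1. The invariants are meromorphic on $\widetilde X$.}
Write $\phi=[v]$ with $v=(1,t,u)$. The meromorphic functions $1,t,u$ are linearly independent over $\CC$, and $du\wedge dt=0$. Let $\cM$ be the field of meromorphic functions $g$ on $\widetilde X$ with $dg\wedge dt=0$. For $g\in\cM$ define a meromorphic function $g'$ by $dg=g'\,dt$. Applying $d$ shows that $g'\in\cM$. Linear independence implies that $u''$ is not identically zero.

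Let $\Omega\subset\widetilde X$ be the dense open set where $t$ and $u$ are holomorphic, $dt\neq0$ and $u''\ne0$. Near a point of $\Omega$, the function $u$ depends only on $t$, and $\det(v,v',v'')=u''$. So $\phi$ is the submersion $t$ followed by a non-degenerate plane curve, and $F^1=\langle v,v'\rangle$ by transversality. The normalized lift is $y=wv$ with $w=(u'')^{-1/3}$, and the first two coordinates of (\ref{ode}) give
$$p=-3\,\frac{w''}{w},\qquad q=-\frac{w'''+pw'}{w}.$$
These are polynomials in $w'/w=-u'''/(3u'')$ and its derivatives. Hence $p$, $q$ and $r$ belong to $\cM$, and so does $\kappa$ unless $r$ is identically zero.

\medskip
\emph{Step 2. The curvature is defined and non-constant.}
The subspace
$$\{A\in\fsl(3,\CC):\ AF^2_\xi\subset F^1_\xi\ \text{ for all }\xi\in\widetilde X\}$$
is proper, and it is stable under conjugation by $\rho(\Gamma)$. By Zariski density it is an ideal, so it is zero. Moreover, an inclusion $AF^2\subset F^1$ on a non-empty open set extends to $\widetilde X$ by analytic continuation. Lemma \ref{curvature}(2) therefore shows that $r$ is not identically zero and that $\kappa$ is not constant.

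\medskip
\emph{Step 3. The curvature descends to $X$.}
If $\xi$ and $\gamma\xi$ lie in $\Omega$, the curves traced out by $\phi$ near these points differ by $\rho(\gamma)$ and a change of parameter. By Lemma \ref{curvature}(1) we have $\kappa\circ\gamma=\kappa$. So $\kappa$ is a meromorphic function on $X$, hence a rational one.

Since $d\kappa\wedge dt=0$, the kernels of $d\kappa$ and $d\phi$ agree at a general point. By continuity, $d\phi$ vanishes on $\ker d\kappa$ wherever $\kappa$ is a submersion. Thus $\phi$ is locally constant on all but finitely many level sets of $\kappa$.

\medskip
\emph{Step 4. The curvature is a morphism $X\to\PP^1$.}
Suppose that $\xi\in\widetilde X$ is a point of indeterminacy, and write $\kappa=g_1/g_2$ with coprime germs vanishing at $\xi$. The hypersurface germs $\{g_1=\lambda g_2\}$, $\lambda\in\CC$, all pass through $\xi$, and no two share a component. For almost all $\lambda$, Step 3 shows that $\phi$ is constant on each component, necessarily with value $\phi(\xi)$. A proper analytic germ contains only finitely many irreducible hypersurfaces, so $\phi$ is constant, a contradiction.

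Let $f:X\to C$ be the Stein factorization of $\kappa$. Then $d\phi$ vanishes on $\ker df$ at a general point, and hence wherever $f$ is smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
(1) Take $f$ as in the proposition, with the notation of Subsection \ref{subsec-fib}. By (\ref{homotopy}), the image $N$ of $\pi_1(X_c)$ is normal in $\Gamma$. It preserves a component of the preimage of $X_c$ in $\widetilde X$, and $\phi$ maps this component to a point. So $\rho(N)$ fixes a point of $\PP^2$. Its Zariski closure is thus a proper normal subgroup of $\SL(3,\CC)$, and lies in the center $\mu_3$.

Hence the projectivization of $\rho|_U$ factors through $\pi_1(C^\circ)$. This group is free, so we can lift and write
\begin{equation}\label{factor}
\rho|_U=\chi\cdot f^*\tau,\qquad \tau:\pi_1(C^\circ)\to\SL(3,\CC),\quad\chi:\pi_1(U)\to\mu_3.
\end{equation}
The relations $\rho(\delta_{ij})=1$ become
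\begin{equation}\label{local}
\tau(\gamma_i)^{m_{ij}}=\chi(\delta_{ij})^{-1}\in\mu_3.
\end{equation}
So $\tau(\gamma_i)^{m_i}$ is central, and the projectivization of $\tau$ factors through $\pi_1^{\rm orb}(C)$.

(2) Let $G^0$ be the identity component of the Zariski closure of $\rho(\Gamma)$. By Clifford's theorem, $\CC^3$ is either irreducible under $G^0$ or a sum of three characters. In the second case, on a finite \'etale cover, the Higgs bundle is a sum of Higgs line bundles. Its Higgs field is nilpotent, hence zero. Then $F^2$ is flat, contrary to the irreducibility of $\rho$.

So $G^0$ is a proper connected irreducible subgroup of $\SL(3,\CC)$. Such a group is semisimple, and up to conjugation it is the image of $\Sym^2:\SL(2,\CC)\to\SL(3,\CC)$. The preimage of $\rho(\Gamma)\cap G^0$ in $\SL(2,\CC)$ is a finitely generated linear group, hence residually finite \cite{Ma}. It therefore has a subgroup of finite index not containing $-1$, which $\Sym^2$ maps isomorphically onto a subgroup of finite index in $\rho(\Gamma)$. The inverse isomorphism gives the required representation on a finite \'etale cover. It is irreducible because its image is Zariski dense in $\SL(2,\CC)$.
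\end{proof}

\section{Corollaries for rigid representations}\label{sec-cor}

\begin{Corollary}\label{dense}
Let $X$ be a smooth projective variety. If $\rho:\Gamma\to\SL(3,\CC)$ is rigid, has Zariski dense image and underlies a VHS of type $(1,1,1)$, then it is of geometric origin.
\end{Corollary}

\begin{proof}
Write $\rho|_U=\chi\cdot f^*\tau$ as in (\ref{factor}). The projective image of $\tau$ equals that of $\rho$, so $\tau$ is irreducible. By (\ref{local}), each $\tau(\gamma_i)$ has finite order. Let $\cC_i$ be its conjugacy class and let $g$ be the genus of $C$.

Let $\Sigma$ be the variety of representations $\tau_1:\pi_1(C^\circ)\to\SL(3,\CC)$ with $\tau_1(\gamma_i)\in\cC_i$ for all $i$. The usual presentation of $\pi_1(C^\circ)$ exhibits $\Sigma$ as a fiber of a morphism
$$\SL(3,\CC)^{2g}\times\cC_1\times\dots\times\cC_k\to\SL(3,\CC),$$
so $\dim_\tau\Sigma\ge16g+\sum\dim\cC_i-8$.

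The right side of (\ref{local}) is central, so every $\tau_1\in\Sigma$ also satisfies (\ref{local}). Hence $\chi\cdot f^*\tau_1$ is a representation of $\Gamma$. This defines a morphism $\Sigma\to\Hom(\Gamma,\SL(3,\CC))$ taking $\tau$ to $\rho$, and it is injective because $f_*$ is surjective. Rigidity gives $\dim_\tau\Sigma\le8$, and therefore
$$16g+\sum\dim\cC_i\le16.$$
If $g>0$, then $g=1$ and all $\tau(\gamma_i)$ are central. The projective image of $\tau$ is then abelian, contradicting density. So $g=0$, and $\tau$ is of geometric origin by Theorem \ref{katz}. As $\rho$ and $f^*\tau$ agree on the finite \'etale cover of $U$ defined by $\ker\chi$, the same holds for $\rho$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
Let $V$ be the local system of $\rho$. Every $V^\sigma$ is rigid and irreducible, so it underlies a VHS. If all of these have weight one, Lemma \ref{weightone} applies. Otherwise, after Galois conjugation, we may assume that $V$ has type $(1,1,1)$. If its monodromy is Zariski dense, Corollary \ref{dense} applies.

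In the remaining case, Theorem \ref{main2}(2) gives a finite \'etale cover $\pi:Y\to X$ and an irreducible $\SL(2,\CC)$-local system $W$ with $\pi^*V\simeq\Sym^2W$. We finish with a trace argument that also appears in \cite[Section 3]{MW}, where the ideas are attributed to Viehweg and Zuo. For $M\in\SL(2,\CC)$ we have
$$(\Tr M)^2=\Tr(\Sym^2M)+1,$$
so $W$ is integral. For each $\sigma$ and $\lambda\in\CC^*$, the local system $(W^\sigma)_\lambda$ has trivial determinant, and its symmetric square is $\pi^*((V^\sigma)_\lambda)\simeq\pi^*V^\sigma$. By the same identity, its traces are independent of $\lambda$ up to sign. They are continuous in $\lambda$, hence constant.

Thus $(W^\sigma)_\lambda\simeq W^\sigma$, and $W^\sigma$ underlies a VHS by Theorem \ref{nah}. This VHS has rank $2$, so it is of weight one. By Lemma \ref{weightone}, $W$ is a summand of $R^1a_*\CC$ for an abelian scheme $a:\cA\to Y$. Then $\pi^*V$ is a summand of $W\otimes W$, and so of the second cohomology of $\cA\times_Y\cA\to Y$. By Subsection \ref{subsec-geo}, $V$ is of geometric origin.
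\end{proof}

\end{document}
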